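\documentclass[12pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\asc}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rc}{rc}

\begin{document}

\title[Almost All Triangulated Surfaces Are Non-Realizable]{Almost All
Triangulated Surfaces Are Non-Realizable:\\
Counting Polyhedra using Plane Sections and Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every triangulated closed orientable surface with
$N$ triangles has no polyhedral embedding in $\R^3$, and that no
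subdivision of it into at most $N^{7/6-\eps}$ triangles has one either.
The same holds for almost all finite covers of any fixed triangulation
of genus at least $2$. In particular, no fixed number of barycentric
subdivisions makes all surfaces realizable. The proof is by counting.
When the genus $g$ is proportional to $N$, there are $N^{(2+o(1))g}$
triangulations. We show that at most $N^{(1+o(1))g}$ of them are
realizable, and that this bound is sharp for $g\le N/56$.
\end{abstract}

\maketitle

A triangulated surface (always closed, connected and orientable) is
\emph{realizable} if it can be embedded in $\R^3$ with straight edges
and flat triangles. A conjecture of Gr\"unbaum
\cite[Exercise~13.2.3]{Gru} predicted that this is always possible. It
holds for the sphere by Steinitz's theorem, and for the torus by a
theorem of Archdeacon, Bonnington and Ellis-Monaghan \cite{ABE}.
Bokowski and Guedes de Oliveira \cite{BG} found a counterexample of
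genus $6$ with $12$ vertices. Schewe \cite{Sch} proved that all $59$
triangulations with these parameters are counterexamples. He found three
more of genus $5$, and obtained infinitely many in each genus $g\ge5$ by
taking connected sums. These results rest on computer searches through
oriented matroids on $12$ elements. Arguments by hand have succeeded for
some small non-orientable surfaces \cite{Bre,Leo}, but Ziegler
\cite{Zie} has pointed out the lack of general methods for proving
non-realizability.

Are the counterexamples exceptions, caused by a few overcrowded
vertices? Does the conjecture become true if each triangle may be
subdivided a bounded number of times? For general simplicial complexes
it is known that piecewise linear embeddings can require arbitrarily
fine subdivisions \cite{BS,FK}. We know of no earlier orientable surface
that was shown to remain non-realizable after even one barycentric
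subdivision.

Our main result answers both questions in the negative. Almost every
triangulation with $N$ triangles is non-realizable, and has to be
subdivided into $N^{7/6-o(1)}$ or more triangles before it can be
embedded. The obstruction is not local: it appears in the finite covers
of \emph{every} triangulation of genus at least $2$.

The method is to count realizable surfaces. The model is the proof that
most spheres of high dimension are not polytopal, which combines Kalai's
construction \cite{Kal} with the bounds of Goodman and Pollack \cite{GP}
and Alon \cite{Alo} on the number of realizable oriented matroids.
Newman \cite{New} applies these bounds to linear embeddings of random
complexes. In our setting they are too weak to be used directly, since
every vertex of a subdivision brings new parameters. We apply them only
to a small sample of the edges, and combine them with the planarity of
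the horizontal sections of a polyhedron. The last step of our argument
is a count in the spirit of Guth, Parlier and Young \cite{GPY}, who
proved that random surfaces have no pants decomposition of total length
$N^{7/6-\eps}$, and of Colin de Verdi\`ere, Hubard and de Mesmay
\cite{CHM}, who treated cut graphs of a prescribed type.

\section{Results}
\label{sec:results}

Triangulations are simplicial complexes and are counted up to
isomorphism. A triangulation of genus $g$ with $n$ vertices has
$N=2n+4g-4$ triangles, so $N$ is always even and $g\le N/4$. A
\emph{subdivision} of $\asc T$ is a triangulation of the same surface in
which every simplex of $\asc T$ is a union of simplices. Adapting the
terminology of \cite{FK}, we call the least number of triangles in a
realizable subdivision of $\asc T$ its \emph{refinement complexity}
$\rc(\asc T)$. Thus $\asc T$ is realizable if and only if
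$\rc(\asc T)=N$.

\begin{theorem}\label{thm:all}
Let $0<\eps\le1/6$ and let $N$ be sufficiently large. Among all
triangulated surfaces with $N$ triangles, the proportion that satisfy
$\rc(\asc T)\le N^{7/6-\eps}$ is at most $N^{-\eps N/3}$. In particular,
almost all triangulated surfaces are non-realizable.
\end{theorem}

We can also prescribe the local structure. Covers are understood to be
connected and unbranched, and carry the lifted triangulation.

\begin{theorem}\label{thm:covers}
Let $\asc T_0$ be a triangulation of genus at least $2$ with $N_0$
triangles, and let $\eps>0$. As $k\to\infty$, almost every $k$-sheeted
cover $\asc T$ of $\asc T_0$ satisfies $\rc(\asc T)>(kN_0)^{7/6-\eps}$.
\end{theorem}

Together with the results for the sphere and the torus this gives a
dichotomy: \emph{all finite covers of a triangulated surface are
realizable if and only if its genus is at most $1$.} For example,
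Klein's triangulation of genus $3$, with $24$ vertices of degree $7$, is
realizable \cite{SW}, but almost none of its covers of high degree are.

\begin{corollary}\label{cor:robust}
\begin{enumerate}[a)]
\item For arbitrarily large $N$ there is a triangulation with $N$
triangles and all vertex degrees equal to $7$ whose $j$-th barycentric
subdivision is non-realizable for every $j\le\frac17\log_6N$.
\item For arbitrarily large $g$ there is a non-realizable triangulation
of genus $g$, with all vertex degrees equal to $6$ or $7$, in which
every non-contractible cycle has at least $g^{1/13}$ edges.
\end{enumerate}
\end{corollary}

For a prescribed high genus we can say how rare realizable surfaces are.
Their number is at most about the square root of the total.

\begin{theorem}\label{thm:genus}
Fix $\delta,\eps>0$. Let $N\to\infty$, and let $g=g(N)$ satisfy
$g\le(\frac14-\delta)N$ and $(g\log N)/N\to\infty$.
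\begin{enumerate}[a)]
\item There are $N^{(2+o(1))g}$ triangulations of genus $g$ with $N$
triangles, and almost all of them satisfy $\rc(\asc T)>N^{7/6-\eps}$.
\item At most $N^{(1+o(1))g}$ of them are realizable. If $g\le N/56$,
the number of realizable ones equals $N^{(1+o(1))g}$.
\end{enumerate}
\end{theorem}

All of these statements follow from one estimate, which is proved in
Sections~\ref{sec:main} and~\ref{sec:reconstruction}.

\begin{proposition}\label{prop:main}
There is an absolute constant $C$ such that, for all $N$, $g$ and
$1\le\lambda\le N^{1/4}$, the number of triangulations $\asc T$ of genus
$g$ with $N$ triangles and $\rc(\asc T)\le\lambda N$ is at most
\[
C^N\bigl(N\lambda^6(\log N)^C\bigr)^g .
\]
\end{proposition}

From now on $C$ denotes an absolute constant that may change from line
to line. We often use the inequality $(N/g)^g\le e^N$, and the fact that
there are at most $C^m$ rooted connected plane graphs with $m$ edges
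\cite{Tut}. The next lemma supplies the counts with which
Proposition~\ref{prop:main} is to be compared.

\begin{lemma}\label{lem:counts}
\begin{enumerate}[a)]
\item There are at most $C^NN^{2g}$ triangulations of genus $g$ with $N$
triangles.
\item If $\asc T_0$ has genus $g_0\ge2$, its $k$-sheeted covers have
genus $g=k(g_0-1)+1$ and form at least $c^kk^{2g}$ isomorphism classes,
where $c=c(\asc T_0)>0$.
\item For $\delta>0$ there is $c>0$ such that, whenever $g$ is
sufficiently large and $g\le(\frac14-\delta)N$, there are at least
$c^NN^{2g}$ triangulations of genus $g$ with $N$ triangles.
\item If $4\le g\le N/56$, there are at least $C^{-N}N^g$ realizable
triangulations of genus $g$ with $N$ triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Choose a spanning tree and $2g$ further edges whose union has a disc
as its complement. Cutting these $2g$ edges at their midpoints leaves a
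plane tree. The triangulation is determined by this tree, a pairing of
$4g$ of its leaves, and a triangulation of a polygon by diagonals.

b) M\"uller and Puchta \cite{MP} proved that the number of subgroups of
index $k$ in the fundamental group of a surface of genus $g_0\ge2$ is
asymptotic to $2k\,(k!)^{2g_0-2}$. These subgroups correspond to covers
with a base vertex. If $\asc T_0$ has $n_0$ vertices, a given
triangulation arises from at most $k\,n_0^{kn_0}$ subgroups, because a
covering map is determined by its values on the vertices. Finally,
$(k!)^{2g_0-2}\ge(k/e)^{2g-2}$.

c) For $n_0\equiv7\pmod{12}$ the complete graph on $n_0$ vertices
triangulates a surface of genus $g_0=(n_0-3)(n_0-4)/12$ \cite{Rin}. Fix
such a triangulation $\asc T_0$, so large that it has at most
$(4+\delta)(g_0-1)$ triangles. Let $k=\lfloor(g-1)/(g_0-1)\rfloor$. A
$k$-sheeted cover of $\asc T_0$ has at most $(1-3\delta)N$ triangles. We
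reach genus $g$ by fewer than $g_0$ connected sums with the seven-vertex
torus, and then reach $N$ triangles by stellar subdivisions of
triangles. The cover is determined by the result together with the set
of old edges, for which there are at most $2^{3N/2}$ choices. Since
$k\ge g/(2g_0)$, the claim follows from b).

d) Let $m=g-1$. Join two cycles of length $m$ by one of the $m!$ perfect
matchings between them, and draw this graph in $\R^3$ with straight
edges in general position. Put a small generic tetrahedron around each
vertex and a much thinner triangular prism around each edge. The
boundary of the union is a surface of genus $g$ with $26m$ vertices.
Triangulating its faces gives $56m$ triangles, and stellar subdivisions
of triangles, which preserve realizability, bring this number to $N$.
The graph is determined by the result together with the set of triangles
on the prisms. Each graph arises from at most $C^m$ matchings. So we
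obtain at least $m!/C^N$ triangulations, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:all}, \ref{thm:covers}
and~\ref{thm:genus}]
We may assume $\eps\le1/6$. By Proposition~\ref{prop:main} with
$\lambda=N^{1/6-\eps}$, at most
\begin{equation}\label{eq:few}
C^NN^{(2-6\eps+o(1))g}
\end{equation}
triangulations of genus $g$ with $N$ triangles satisfy
$\rc(\asc T)\le N^{7/6-\eps}$. The sum of these bounds over $g\le N/4$
is at most $N^{(1/2-3\eps/2+o(1))N}$. Lemma~\ref{lem:counts}\,c) with
$\delta=\eps/2$ shows that there are at least $N^{(1/2-\eps-o(1))N}$
triangulations in total. This proves Theorem~\ref{thm:all}.

In the other two theorems we have $C^N=N^{o(g)}$. Comparing
\eqref{eq:few} with part b) of the lemma gives Theorem~\ref{thm:covers},
and comparing it with parts a) and c) gives Theorem~\ref{thm:genus}\,a).
Theorem~\ref{thm:genus}\,b) follows from Proposition~\ref{prop:main}
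with $\lambda=1$ and part d).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:robust}]
By Theorem~\ref{thm:covers}, Klein's triangulation has arbitrarily large
covers $\asc T$ with $N$ triangles and $\rc(\asc T)>N^{1.16}$. The
subdivisions in a) have $6^jN\le N^{8/7}$ triangles, so they are
non-realizable.

For b) let $q=\lceil\frac32N^{1/13}\rceil$, and cut every triangle of
$\asc T$ into $q^2$ triangles by lines parallel to its sides. The new
vertices have degree $6$, and $q^2N<N^{1.16}$ for large $N$. Every point
has a barycentric coordinate with respect to $\asc T$ that is at least
$1/3$, and this coordinate changes by at most $1/q$ along an edge of the
subdivision. A cycle with fewer than $2q/3$ edges therefore stays in the
open star of a vertex of $\asc T$ and is contractible.
\end{proof}

\section{The Main Argument}
\label{sec:main}

We begin with an outline. On a realization of a subdivision of $\asc T$
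we select a few edges, the \emph{posts}, and connect them by short
horizontal paths, the \emph{rungs}. We describe the resulting graph by
inserting the rungs one after another. Each handle of the graph is
created either by one rung or by a pair of interlaced rungs. Naming the
endpoints costs a factor of about $N$ for each rung, so this description
alone only gives the bound $N^{2g}$.

The gain comes from the interlaced rungs. With a suitable order of
insertion they occur in groups that lie in a common plane. Since the
surface is embedded, the rungs of a group do not cross, and a planar
separator theorem splits the group into small clusters. The clusters can
be read off from an oriented matroid with few elements. As a result each
handle costs a factor of only about $N$. In
Section~\ref{sec:reconstruction} we recover $\asc T$ from the graph.

For $g=0$, Proposition~\ref{prop:main} follows from
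Lemma~\ref{lem:counts}\,a), and bounded values of $N$ are covered by the
choice of $C$. So we fix a large $N$, a genus $1\le g\le N/4$ and
$1\le\lambda\le N^{1/4}$, and set
\[
M=\lambda N,\qquad \rho=\lceil\log N\rceil,\qquad
b=\lceil\lambda\rho^2\rceil,\qquad r=(b\rho)^2 .
\]
All constants implied by $O(\cdot)$ are absolute. Note that
\begin{equation}\label{eq:cheap}
N^{O(N/\rho)}\le C^N\qquad\text{and}\qquad r^2\le16N\rho^{12}.
\end{equation}

\subsection{Ribbon Graphs}

Graphs may have loops, multiple edges and isolated vertices. Every edge
has two \emph{ends}. A \emph{ribbon graph} is a graph with a cyclic
order of the ends at each vertex. Thickening the vertices to discs and
the edges to bands gives an oriented surface with boundary. Its boundary
components are the \emph{circles} of the ribbon graph, and the sum of
the genera of its components is the \emph{genus}.

A graph drawn without crossings on an oriented surface of genus $g$ is a
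ribbon graph of genus at most $g$. The components of its complement are
its \emph{regions}. It is \emph{cellular} if all regions are discs. In
that case it is connected and has genus $g$, and the ribbon graph
determines the drawing up to homeomorphism.

If some edges of a ribbon graph are left out, their ends have
well-defined positions on the circles of the remaining graph. Two
missing edges are \emph{interlaced} if their ends alternate on one
circle. We use two standard facts, which follow by tracing the boundary
and applying Euler's formula.
\begin{enumerate}[(R1)]
\item Inserting an edge between two different circles merges them into
one. Either two components are joined and the genus stays the same, or
the genus increases by one.
\item Inserting two interlaced edges replaces their circle by a single
new circle and increases the genus by one.
\end{enumerate}
In both cases the other circles are unaffected.

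\subsection{Oriented Matroids}

Oriented matroids enter through the following form of the bounds of
\cite{GP,Alo}.

\begin{lemma}\label{lem:om}
Consider lists of at most $t\ge2$ closed segments and triangles in
$\R^3$. There are only $t^{O(t)}$ possibilities for the table that
records which members of the list intersect.
\end{lemma}

\begin{proof}
List the vertices of all members, with repetitions, and add four
affinely independent points. Two members intersect if and only if the
oriented matroid of this configuration has a circuit whose positive part
belongs to the first and whose negative part belongs to the second. The
circuits are determined by the chirotope \cite[Section~3.5]{OM}, that
is, by the signs of $O(t^4)$ cubic polynomials in $O(t)$ variables. By
Warren's theorem, in the version of \cite{PR}, $m$ polynomials of
bounded degree in $k\le m$ real variables have at most $(Cm/k)^k$ sign
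vectors in $\{-,0,+\}^m$.
\end{proof}

\subsection{Separators}

Lipton and Tarjan \cite{LT} showed that from any planar graph with $m$
vertices one can remove $O(m/\sqrt r)$ vertices so that every remaining
component has at most $r$ vertices. We need a geometric version.

\begin{lemma}\label{lem:separator}
Consider $s>r$ polygonal arcs in a plane, possibly closed, with at most
$b$ segments each. Assume that they meet only in endpoints and that no
point lies on more than two of them. Then there are $O(s/\rho)$ closed
triangles in this plane, divided into \emph{clusters}, such that:
\begin{enumerate}[a)]
\item apart from $O(s/\rho)$ \emph{exceptional} arcs, every arc is
covered by the triangles of one cluster and meets no triangle of another
cluster;
\item every cluster covers $O(r)$ non-exceptional arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Enclose the arcs in the interior of a large triangle $\Delta$.
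Triangulate $\Delta$ with $O(sb)$ triangles so that the segments of the
arcs are edges. By the separator theorem for the dual graph, we can
remove $O(sb/\sqrt r)=O(s/\rho)$ triangles so that the remaining ones
form edge-connected components with at most $r$ triangles each. Let $W$
be the union of $\partial\Delta$ and the closed removed triangles. Around
a vertex outside $W$ no triangle has been removed. Hence each component
$U$ of $\Delta\setminus W$ is covered by at most $r$ triangles, and
contains at most $3r$ arcs. Call an arc exceptional if it meets $W$.
Such an arc contains a vertex of a removed triangle, so there are
$O(s/\rho)$ of them.

Now triangulate $\Delta$ again, keeping the removed triangles and using
only their vertices and those of $\Delta$. This takes $O(s/\rho)$
triangles. For each component $U$ form a cluster from the new triangles
whose interiors lie in $U$. Their union is the closure of $U$, which is
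contained in $U\cup W$. Both claims follow.
\end{proof}

\subsection{Plane Sections}

Let $\asc T$ be a triangulation of genus $g$ with $N$ triangles and
$\rc(\asc T)\le M$. Choose an orientation, and let $G$ be the dual graph
of $\asc T$. It has $3N/2$ edges, and as a ribbon graph it determines
$\asc T$.

\begin{lemma}\label{lem:prepare}
There is a triangulated surface $\asc P\subset\R^3$ of genus $g$ with
$O(M)$ flat triangles such that:
\begin{enumerate}[a)]
\item the $1$-skeleton of $\asc P$ contains a cellular drawing of $G$;
\item the vertices of $\asc P$ have distinct heights;
\item near each vertex, the horizontal plane through it meets $\asc P$
in at most four rays.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\asc P_0$ be a realized subdivision of $\asc T$ with at most $M$
triangles. On each edge of $\asc T$ choose the midpoint of some edge of
$\asc P_0$. Inside a triangle of $\asc T$, the segments from the
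barycenters of the triangles of $\asc P_0$ to the midpoints of their
edges form a connected graph. A minimal subtree containing the three
chosen points is a tripod. These tripods form a drawing of $G$ with
$O(M)$ segments that avoids the vertices of $\asc P_0$.

Next we truncate each vertex $u$ of $\asc P_0$. Let $Q$ be a small
generic tetrahedron around $u$, disjoint from $G$. Then $\asc P_0\cap Q$
is a disc, bounded by a simple polygon on $\partial Q$ with $O(\deg u)$
sides. Replace it by one of the two discs that this polygon bounds on
$\partial Q$. The surface remains embedded, and its corners are now of
three kinds:
\begin{itemize}
\item an edge of $\asc P_0$ crosses a facet of $Q$;
\item an edge of $Q$ crosses a triangle of $\asc P_0$;
\item a vertex of $Q$.
\end{itemize}
Three plane sectors meet at each corner, and at least two of them have
angle less than $\pi$. These are the sectors on $\asc P_0$ in the first
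case and the sectors on $\partial Q$ in the other cases. A generic plane
through the corner meets such a sector in at most one ray, and the third
sector in at most two. Near any other point the surface consists of two
half-planes, and a generic plane through the point meets it in two rays.
Triangulate the plane pieces, using the segments of $G$ as edges, and
choose a generic vertical direction.
\end{proof}

Between any two consecutive vertex heights choose a horizontal plane,
and call it a \emph{level}. A level meets $\asc P$ in disjoint simple
closed polygons, the \emph{contours}. The \emph{corners} of a contour
are the points where it crosses edges of $\asc P$.

Cutting $\asc P$ along all contours leaves only pieces of genus $0$.
Indeed, a piece without a vertex is an annulus. A piece containing a
vertex with $j$ horizontal rays has Euler characteristic $1-j/2\ge-1$.
It is a disc if $j=0$, and otherwise it has at least two boundary
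components, one above and one below the vertex.

Number the levels $1,2,\dotsc$ from the bottom, and let $D=O(\rho)$ be
such that there are fewer than $2^D$ of them. Level $i$ has \emph{depth}
$d\in\{1,\dotsc,D\}$ if $i$ is an odd multiple of $2^{D-d}$. Between two
levels of the same depth there is always one of smaller depth.

\subsection{Scaffolds}

Any $b$ consecutive corners of a contour lie on $b$ distinct edges of
$\asc P$. This defines $O(M^2)$ sets of $b$ edges. In any collection of
such sets, some edge belongs to a fraction of at least $b/(CM)$ of them.
Choosing edges greedily, we find a non-empty set of
\[
v=O\Bigl(\frac Mb\log M\Bigr)=O(N/\rho)
\]
edges that meets them all. Shorten these edges slightly at both ends,
without changing which levels they meet. We obtain $v$ disjoint
segments, the \emph{posts}.

A contour that misses all posts is \emph{free}. It has fewer than $b$
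corners. The other contours are cut by the posts into arcs, the
\emph{rungs}, with at most $b$ segments each. The depth of a rung or a
contour is the depth of its level. We regard the posts as the vertices
and the rungs as the edges of a graph $K$ drawn on $\asc P$. The cyclic
order at a post is obtained by walking around it. For a subgraph $H$
containing all posts, let $H_{<d}$ consist of all posts and the rungs of
$H$ of depth less than $d$.

\begin{definition}
A \emph{scaffold} is a subgraph $H$ of $K$ that contains all posts and
has the following properties.
\begin{enumerate}[(S1)]
\item $H$ has at most $3v+6g$ rungs.
\item For every $d$, all rungs of $H$ of depth $d$ with an end on a
given circle of $H_{<d}$ lie in the same level.
\item There is a set $F$ of at most $g$ free contours such that all
regions of $H\cup F$ have genus $0$.
\end{enumerate}
\end{definition}

\begin{lemma}
A scaffold exists.
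\end{lemma}

\begin{proof}
The graph $K$ satisfies (S2). To see this, draw the circles of $K_{<d}$
on $\asc P$ as the boundary of a thin neighborhood of $K_{<d}$. A
contour of depth less than $d$ is either contained in $K_{<d}$ or
disjoint from it, so the circles avoid all levels of depth less than
$d$. Each circle therefore meets at most one level of depth $d$. The
graph $K$ also satisfies (S3), apart from the bound on $|F|$, if we let
$F$ consist of all free contours.

Starting from $K$, we repeat the following step as long as possible. If
a region $\Delta$ of the current graph is a disc whose boundary walk
consists of one rung or of two different rungs, delete one of these
rungs, $e$, of largest depth. Also discard the members of $F$ that lie
in $\Delta$.

This step attaches the disc $\Delta$ to a neighboring region along one
arc, so the regions in (S3) keep genus $0$. It also preserves (S2). If
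$d$ is at most the depth of $e$, the graph $H_{<d}$ does not change. If
$d$ is larger, the boundary of $\Delta$ is a circle of $H_{<d}$ that
carries no end of a missing rung. Deleting $e$ only merges this empty
circle with the circle on the other side of $e$.

Suppose that $E$ rungs remain at the end. Since $\asc P$ is not a
sphere, no disc region is bounded by an isolated post or by just the two
sides of one rung. So every disc region has at least three sides, and
there are at most $2E/3$ disc regions. The other regions have
non-positive Euler characteristic. Thus $2-2g\le v-E+2E/3$, which gives
(S1).

Finally, make $F$ minimal. Gluing two different regions of genus $0$
along one circle gives a region of genus $0$, so each member of $F$ now
has the same region of $H\cup F$ on both sides. Hence removing all
members of $F$ does not disconnect $\asc P$, and $|F|\le g$.
\end{proof}

\subsection{Encoding}

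We now let $\asc T$ and $\asc P$ vary, with $N$, $g$ and $\lambda$
fixed.

\begin{proposition}\label{prop:encoding}
For each $\gamma\le g$, at most $C^N\rho^{Cg}N^\gamma$ ribbon graphs of
genus $\gamma$ occur as scaffolds.
\end{proposition}

\begin{proof}
Let $H$ be a scaffold of genus $\gamma$ with $E\le3v+6g=O(N)$ rungs. We
build $H$ from its posts. For $d=1,\dotsc,D$ we insert the rungs of
depth $d$ into $H_{<d}$ in three phases.

\emph{Phase 1.} As long as some missing rung of depth $d$ has its ends
on different circles, insert it. By (S2), the missing rungs of depth $d$
with an end on a given circle initially lie in one level. This remains
true, because two circles are merged only by a rung with an end on each.
After this phase every missing rung of depth $d$ has both ends on one
circle.

\emph{Phase 2.} Treat each circle in turn. As long as it carries two
interlaced missing rungs of depth $d$, insert both, and continue with
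the single circle that replaces it by (R2). The rungs inserted while
treating one circle form a \emph{group}. Each group lies in one level.

\emph{Phase 3.} Insert the remaining rungs of depth $d$. At the start of
this phase each of them has both ends on one circle, and no two are
interlaced.

Summing over all depths, let $\alpha$ be the number of insertions in
Phase~1 that increase the genus, and let $\beta$ be the number of pairs
inserted in Phase~2. By (R1) and (R2) we have $\alpha+\beta\le\gamma$,
and at most $\alpha+v$ rungs are inserted in Phase~1.

Apply Lemma~\ref{lem:separator} to every group with more than $r$ rungs.
This is possible because $\asc P$ is embedded. In total we obtain
$O(N/\rho)$ horizontal triangles and $O(N/\rho)$ exceptional rungs. A
group with at most $r$ rungs is regarded as a single cluster, without
triangles or exceptional rungs.

Number the posts. Number the ends post by post, following the cyclic
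order at each post. Order the groups by depth and then by their smallest
end. We record $\alpha$, $\beta$ and the following data.
\begin{enumerate}[(D1)]
\item The degrees of the posts and, for each end, the depth and phase of
its rung and whether the rung is exceptional. For an end of Phase~3 we
also record whether it is the first or the second end of its rung. Here
we read its circle at the start of that phase, beginning with the
smallest end to be inserted there. There are at most
$C^N(CD)^{2E}\le C^N\rho^{Cg}$ possibilities.
\item The pairing of the ends of all rungs of Phase~1 and all
exceptional rungs. By \eqref{eq:cheap} there are at most
$(CN)^{\alpha+O(N/\rho)}\le C^NN^\alpha$ possibilities.
\item The group and the cluster of each horizontal triangle, and the
table of intersections between the posts and these triangles. By
Lemma~\ref{lem:om} there are at most $N^{O(N/\rho)}\le C^N$
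possibilities.
\item For the non-exceptional rungs of Phase~2, ordered by depth and
then by their smaller end, the rank of the larger end among the ends of
the non-exceptional rungs in the same cluster. There are at most
$(Cr)^{2\beta}$ possibilities.
\end{enumerate}

These data determine the ribbon graph $H$. The cyclic orders are given
by (D1), so we only have to recover the pairing of the ends. Suppose
that $H_{<d}$ is known. From (D2) we obtain the graph after Phase~1.
Tracing its circles and using (D1), we find the set of ends of each
group of depth $d$. Consider an end of a non-exceptional rung in a group
with more than $r$ rungs. Its post meets the level of the group in a
single point, and this point lies on the rung. By
Lemma~\ref{lem:separator}\,a), the post meets triangles from exactly one
cluster of the group, namely the cluster of the rung. So (D3) sorts
these ends into their clusters. Now (D4) and (D2) give the rungs of
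Phase~2. The ends of Phase~3 form a well-formed sequence of brackets on
each circle, so (D1) determines their pairing. This recovers $H_{<d+1}$.

By \eqref{eq:cheap}, the number of possibilities for the data is at most
\[
\sum_{\alpha+\beta\le\gamma}
C^N\rho^{Cg}N^\alpha(CN\rho^{12})^\beta
\le C^N\rho^{Cg}N^\gamma.\qedhere
\]
\end{proof}

\section{Reconstruction}
\label{sec:reconstruction}

The rest of the proof is topological. We extend the scaffold to a
cellular graph that crosses $G$ rarely, and then count the graphs $G$
that can be drawn in this way. Two graphs on a surface are always in
general position, so they meet only in transversal crossings of edges.

\begin{lemma}\label{lem:complete}
Every scaffold $H$ can be extended, after subdividing edges, to a
cellular graph $H^+$ with $O(N)$ edges that has $O(Nb)$ crossings with a
cellular drawing of $G$. This can be done so that at most
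$C^N\rho^{Cg}N^g$ ribbon graphs occur as $H^+$.
\end{lemma}

\begin{proof}
Wherever $G$ contains a post, push $G$ slightly to one side of it. Then
shrink the posts to points. Add the contours in $F$ as loops, each with
one new vertex. Every rung and every free contour crosses $G$ at most
$b+1$ times, so there are $O(Nb)$ crossings so far.

As long as some region has more than one boundary circle, add an arc in
it that joins two different circles. The arc may end in the interior of
an edge, which is then subdivided. Among all such arcs choose one, $a$,
with the fewest crossings with $G$.

Then $a$ crosses no edge $f$ of $G$ that already meets the current
graph. Otherwise some piece of $f$ leads from a crossing $x$ with $a$ to
a boundary circle of the region, without meeting $a$ again. One end of
$a$ lies on a different circle. Following $a$ from that end until just
before $x$, and then running alongside $f$, gives an arc with fewer
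crossings. Moreover, $a$ crosses no edge $f$ of $G$ twice, since
otherwise we could take a shortcut alongside $f$ between two crossings
that are consecutive on $f$. So all new arcs together cross $G$ at most
$3N/2$ times.

By (S3) all regions have genus $0$ throughout, so the process ends with
a cellular graph $H^+$. Let $H$ have genus $\gamma$ and $\kappa\le v$
components. By (R1) the number of new arcs is
\[
\ell=(g-\gamma)+(\kappa+|F|-1),
\]
so $H^+$ has $O(N)$ edges.

It remains to count the possibilities for $H^+$, given $H$. Let $H'$ be
the subdivided copy of $H$ in $H^+$. Collapsing all of $H'$ to one
vertex gives a connected graph whose cycle space has dimension $\ell$.
Choose a spanning tree of it that contains all but one edge of each
contour in $F$. In $H^+$, cut the $\ell$ edges outside $H'$ and this
tree at their midpoints. The result is $H'$ with plane trees attached
along its circles. For a given $H$ there are at most $C^N$ such objects,
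even if we mark the edges that come from $F$ and the leaves that come
from cuts.

The contours in $F$ have become disjoint marked paths, and can be closed
again without further information. The other $g-\gamma+\kappa-1$ cuts
are undone by a pairing of the remaining marked leaves. By
\eqref{eq:cheap} there are at most
$(CN)^{g-\gamma+\kappa}\le C^NN^{g-\gamma}$ such pairings. Multiplying
by the bound of Proposition~\ref{prop:encoding} and summing over
$\gamma$ finishes the proof.
\end{proof}

Before counting drawings we reduce the number of vertices.

\begin{lemma}\label{lem:contract}
Let $\Gamma$ be a cellular graph with $O(N)$ edges. By contracting a
forest we can obtain a cellular graph with $O(N/\rho)$ vertices, drawn
so that the number of crossings with a given second graph grows by a
factor of at most $\rho$. A given ribbon graph arises in this way from
at most $C^N$ ribbon graphs $\Gamma$.
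\end{lemma}

\begin{proof}
Take a rooted spanning tree, and give each vertex its degree in $\Gamma$
as a weight. Repeatedly choose a lowest vertex whose remaining subtree
has weight at least $\rho$, and detach this subtree, with that vertex as
its root. Together with what is left at the end, this gives a forest of
$O(N/\rho)$ rooted trees. Every vertex other than a root has, together
with its descendants in the forest, weight less than $\rho$.

Shrink each tree to its root, dragging the other edges along. Fewer than
$\rho$ strands then run along each former tree edge, which gives the
bound on crossings. The contraction is undone by replacing each vertex
by a plane tree with the ends at that vertex among its leaves. These
trees have $O(N)$ edges in total.
\end{proof}

\begin{lemma}\label{lem:drawings}
Let $H^+$ be a cellular graph with $O(N)$ edges on a surface of genus
$g$. At most $C^N(b\rho^2)^{6g}$ ribbon graphs $G$ with $3N/2$ edges
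have a cellular drawing on this surface with $O(Nb)$ crossings with
$H^+$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:contract} to $H^+$. Then delete edges between
different regions until only one region is left. The resulting graph
$H^\circ$ does not depend on $G$. It has $w=O(N/\rho)$ vertices and
$2g+w-1$ edges. Cutting the surface along it gives a polygon with
$t=2(2g+w-1)$ sides, which are glued in pairs.

Apply Lemma~\ref{lem:contract} also to $G$. We obtain a cellular graph
$G^\circ$ with $O(N/\rho)$ vertices and at most $L=O(Nb\rho^2)$
crossings with $H^\circ$. It suffices to count the graphs $G^\circ$.
Move $G^\circ$ by an isotopy so that the number of crossings is minimal.
In the polygon the edges of $G^\circ$ appear as uncut edges, as
\emph{legs} from a vertex to the boundary, and as \emph{chords} between
two boundary points.

No chord has both ends on the same side. Otherwise we could move that
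edge of $H^\circ$ across the disc cut off by the chord, and save at
least two crossings. This has two consequences. First, read the boundary
from a fixed corner, so that every chord has a first and a second end.
On each side all second ends precede all first ends. Indeed, if a first
end is directly followed, among the chord ends, by a second end, then
the two belong to one chord. Second, the chords cut the polygon into at
most $L+1$ \emph{cells}, and each cell meets each side in at most one
interval. Indeed, a chord starting between two such intervals would also
have to end between them.

We record the following data.
\begin{enumerate}[(1)]
\item The number of crossings on each of the $t/2$ edges of $H^\circ$,
and the number of second ends on each of the $t$ sides. These are
$6g+3w-3$ non-negative integers with sum at most $2L$. By
\eqref{eq:cheap} and $(N/g)^g\le e^N$, the number of possibilities is at
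most
\[
\binom{2L+6g}{6g}(2L+1)^{3w}\le C^N(b\rho^2)^{6g}.
\]
\item The plane graph formed by the boundary of the polygon, the
vertices of $G^\circ$, the legs and the uncut edges. We mark the corners
and take the fixed corner as a root. This graph has $O(N)$ edges. It is
connected, because $G^\circ$ is connected and, being cellular on a
surface of positive genus, does not lie in the interior of the polygon.
So there are at most $C^N$ possibilities.
\item The cell containing each vertex of $G^\circ$. There are at most
$(L+1)^{O(N/\rho)}\le C^N$ possibilities.
\end{enumerate}

From (1) and (2) we know the numbers of first and second ends on every
side. By the first consequence above, this determines the chords. By the
second, (2) and (3) determine the position of every leg among the chord
ends on its side. The order of the legs themselves is part of (2). So we
know the entire drawing in the polygon, and gluing the sides recovers
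$G^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Each triangulation to be counted is determined by its dual ribbon graph
$G$. By Lemma~\ref{lem:complete}, $G$ has a cellular drawing with
$O(Nb)$ crossings with one of at most $C^N\rho^{Cg}N^g$ cellular graphs.
By Lemma~\ref{lem:drawings} the number of possibilities for $G$ is at
most
\[
C^N\rho^{Cg}N^g(b\rho^2)^{6g}.
\]
Since $b\le2\lambda\rho^2$, this is the required bound.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Non-realizability is the typical behavior of triangulated surfaces, and
it persists under subdivision. Schewe \cite{Sch} asked how
non-realizability can be characterized. Theorem~\ref{thm:covers} and
Corollary~\ref{cor:robust} rule out some natural answers. Realizability
is not inherited by covers, and it does not follow from small vertex
degrees together with any fixed lower bound on the length of
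non-contractible cycles.

Our argument needs large genus. It does not decide Schewe's other main
question, whether all triangulations of genus $2$, $3$ and $4$ are
realizable; see \cite{HLZ} for evidence that they might be. It also does
not exhibit a specific non-realizable surface. It would be interesting
to find explicit families, and for instance to decide whether only
finitely many regular maps of type $\{3,7\}$ are realizable.

Finally, we have not determined the exact growth of the refinement
complexity. Our exponent $7/6$ comes from comparing $N^g\lambda^{6g}$
with $N^{2g}$. The same comparison underlies the lower bound of
\cite{GPY} for pants decompositions; see \cite{Par} for recent work on
that problem. Is $7/6$ the right exponent for polyhedral embeddings?

\end{document}
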